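# A short proof of the local law and bulk universality for random matrices with finitely dependent entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Che's local law and bulk universality theorem for real symmetric matrices with finitely dependent, possibly sparse, entries. Stability of the matrix Dyson equation in the bulk is reduced to Schwarz's lemma and one scalar inequality. The probabilistic estimates come from one first-order Taylor expansion. The proof of the local law uses only textbook analysis. For universality we also use the theorem on Dyson Brownian motion that Che uses.

## 1. Results

Write $\langle X\rangle=N^{-1}\operatorname{tr}X$, $\|X\|_{\max}=\max_{i,j}|X_{ij}|$ and $\operatorname{Im}X=(X-X^*)/2\mathrm i$. The operator norm is $\|X\|$, and $z=E+\mathrm i\eta\in\mathbb C^+$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$. A quantity of that size is *negligible*. Constants depend only on the fixed parameters, never on $N$, $z$ or matrix indices.

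### The model

Let $H=(h_{ij})$ be a centred real symmetric $N\times N$ random matrix. Label its entries by $\alpha=(i,j)$ with $i\le j$, and let $|\alpha-\beta|$ be the $\ell^\infty$ distance. Fix $K\in\mathbb N$, $\tau\in(0,1]$ and $c\in[0,1]$, and put $q=N^\tau$.

- **(A1)** Two families of entries whose label sets are at distance greater than $K$ are independent.
- **(A2)** $\mathbb E|h_\alpha|^p\le C_pN^{-1}q^{1-p/2}$ for all integers $p\ge2$.
- **(A3)** There is a real symmetric matrix $\Sigma\ge cI$ with $|\Sigma_{\alpha\beta}|\le\mathbf 1_{|\alpha-\beta|\le K}$ and $|N\,\mathbb Eh_\alpha h_\beta-\Sigma_{\alpha\beta}|\le N^{-1/2}$.

In the model of [Che], $\Sigma$ is exactly the covariance of $\sqrt NH$, and the positive definiteness hypothesis is $c>0$.

As in [Che], put $\xi_{ijkl}=\Sigma_{(i,j),(k,l)}$ if $i\le j$ and $k\le l$. Put $\xi_{ijkl}=\xi_{jilk}$ if $i>j$ and $k>l$, and $\xi_{ijkl}=0$ otherwise. The Dyson equation is
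$$M=-(z+\Xi[M])^{-1},\quad \operatorname{Im}M\ge0,\qquad\text{where }\ \Xi[X]_{ik}=\frac1N\sum_{j,l}\xi_{ijkl}X_{jl}.\tag{1}$$
Set $G=(H-z)^{-1}$ and $\Phi=(N\eta)^{-1/2}+q^{-1/2}$. For a function $f$ on $\mathbb C^+$, let
$$\mathcal D_\kappa(f)=\{z\in\mathbb C^+:\ |E|\le1/\kappa,\ \ \eta\le1/\kappa,\ \ \eta+c\operatorname{Im}f(z)\ge\kappa\}.$$

**Theorem 1 (global and local law).** *Assume (A1)–(A3). Equation (1) has a unique solution $M(z)$. For all $\kappa,\nu,\sigma\in(0,1]$, w.o.p.*
$$\|G(z)-M(z)\|_{\max}\le N^\sigma\Phi$$
*simultaneously for all $z\in\mathcal D_\kappa(\langle M\rangle)$ with $\eta\ge N^{-1+\nu}$.*

Che also assumes a limiting profile.

- **(A4)** There are a partition of $[0,1]$ into finitely many nondegenerate intervals and a real function $\psi(\theta,\theta',k,l)$, Lipschitz in $(\theta,\theta')$ on each product of intervals, such that
$$\Sigma_{(i,j),(k,l)}=\psi(i/N,j/N,k-i,l-j)+O(1/N)$$
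unless $i/N$ or $j/N$ is within $K/N$ of an endpoint. Moreover $\psi(\theta,\theta',k,l)=\psi(\theta,\theta',-k,-l)=\psi(\theta',\theta,l,k)$.

Then $\psi=0$ unless $|k|,|l|\le K$. Let $e(s)=e^{2\pi\mathrm is}$ and $\hat\psi(\theta,\theta',s,s')=\sum_{k,l}\psi(\theta,\theta',k,l)e(ks-ls')$. In Fourier variables, Che's limiting equation for $u\in L^\infty([0,1]^2)$ is
$$u=-\frac1{z+\Psi u},\quad \operatorname{Im}u\ge0,\qquad\text{where }\ \Psi u(\theta,s)=\iint\hat\psi(\theta,\theta',s,s')\,u(\theta',s')\,d\theta'ds'.\tag{2}$$
Put
$$m(\theta,k)=\int_0^1u(\theta,s)e(-ks)\,ds,\qquad \hat M_{jl}=m(j/N,l-j),\qquad \mathfrak m(z)=\iint u.$$
Thus $\mathfrak m$ is Che's $\operatorname{tr}m$.

**Theorem 2 (the limit).** *Assume (A1)–(A4).*

*(a) Equation (2) has a unique solution, and $\mathfrak m$ is the Stieltjes transform of a probability measure. If $c>0$, this measure has a uniformly continuous density $\rho$.*

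*(b) For large $N$ and all $z\in\mathcal D_\kappa(\mathfrak m)$,*
$$\|M+(z+\Xi[\hat M])^{-1}\|+|\langle M\rangle-\mathfrak m|\le C/N.$$
*W.o.p., $\|G-M\|_{\max}+|\langle G\rangle-\mathfrak m|\le N^\sigma\Phi$ for all such $z$ with $\eta\ge N^{-1+\nu}$.*

*(c) Every compact subset of $\mathbb C^+$ lies in some $\mathcal D_\kappa(\mathfrak m)$. If $c>0$, so does every bounded set on which $\operatorname{Im}\mathfrak m(z)$, or $\rho(\operatorname{Re}z)$, has a positive lower bound.*

*(d) Let $c,\omega>0$, and let $\gamma_k$ be the $k/N$-quantile of $\rho$. W.o.p., the unit eigenvector $\mathbf v_k$ of the $k$-th smallest eigenvalue satisfies $\|\mathbf v_k\|_\infty^2\le N^{-1+\sigma}$ whenever $\rho(\gamma_k)\ge\omega$.*

For a random symmetric matrix $A$ with eigenvalues $\lambda_i$, and $O\in C_c(\mathbb R^k)$, define
$$R_A(O;x_0,b,\varrho)=\frac1{2b}\int_{x_0-b}^{x_0+b}\mathbb E\sum_{i_1,\dots,i_k\text{ distinct}}O\big(N\varrho(\lambda_{i_1}-x),\dots,N\varrho(\lambda_{i_k}-x)\big)\,dx.$$
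For $b=0$ we evaluate at $x=x_0$. Up to a factor $1+O(1/N)$, this is the integral of $O$ against the rescaled, energy-averaged $k$-point correlation function. Let $W$ be a GOE matrix, with $\mathbb Ew_{ij}^2=(1+\delta_{ij})/N$. Classically, $R_W(O;x,0,\rho_{sc}(x))$ has a limit $R_{\rm GOE}(O)$ that does not depend on $x\in(-2,2)$.

**Theorem 3 (bulk universality).** *Assume (A1)–(A4), with $\Sigma$ the covariance of $\sqrt NH$ and $c>0$. Let $\rho(E)>0$, and let $N^{-1+\gamma}\le b_N\to0$ for some $\gamma>0$. Then*
$$R_H(O;E,b_N,\rho(E))\to R_{\rm GOE}(O)$$
*for every $k$ and $O\in C_c(\mathbb R^k)$. The same holds with $b_N=0$.*

These theorems contain all the main results of [Che].

*Remark on (A1).* Che words $K$-dependence for a single entry, but his proof uses the standard form (A1). The single-entry form is not enough. Fill the $2\times2$ blocks above the diagonal of $\sqrt NH$ with $y_{IJ}\begin{pmatrix}1&s\\ s'&ss'\end{pmatrix}$, where $s$, $s'$, the $y_{IJ}$ and the entries of the diagonal blocks are independent signs. The single-entry condition holds and $\Sigma=I$. Yet when $s=s'=1$, half of the eigenvalues of $H$ are $O(N^{-1/2})$.

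### Earlier proofs

Che derives an approximate equation for $G$ from resolvents of minors and large deviation bounds for quadratic forms. He proves stability using the Carathéodory metric, a Krein–Rutman spectral gap for (2), and repeated embeddings of (1) into (2).

Independently, Ajanki, Erdős and Krüger [AEK] treated rapidly decaying correlations. Their stability theory rests on the spectral gap of a "saturated" self-energy operator. Erdős, Krüger and Schröder [EKS] combined that theory with a diagrammatic cumulant expansion to allow slow decay.

The simplest later proof that I know is by Erdős, Henheik and Riabov [EHR]. It avoids that stability theory by starting from a global law and alternating a stochastic characteristic flow with a cumulant-based Green function comparison.

These three papers prove more than we do in other directions, including longer-range correlations and the optimal averaged error. They assume bounded moments of $\sqrt Nh_{ij}$, so they do not cover $\tau<1$. Bourgade and Huang [BH] recently gave a route to universality through loop equations, which also takes a local law as input.

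### What is new

The contribution is the proof, which has three simplifications.

1. **Stability without a spectral gap or a flow.** We have $\Xi=\Xi_0+c\langle\cdot\rangle$ with $\Xi_0$ positivity preserving. So (1) is the Dyson equation for $\Xi_0$ at the point $z+c\langle M\rangle$. In the bulk, this point is at distance of order one from the real axis, where Schwarz's lemma gives stability. Only a scalar equation remains. The result, Proposition 6, has absolute constants and needs no symmetry or upper bound for $\Xi_0$.
2. **No closeness assumption.** Proposition 6 does not assume that the approximate solution is already near $M$. We can therefore apply it directly to both $G$ and $\hat M$, with no continuity argument.
3. **One Taylor expansion.** Lemma 8 gives both the error $\Phi$ and the comparison step, for every $\tau>0$. It replaces minors, large deviation estimates and higher cumulants.

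Several ingredients are borrowed:

- Unique solvability of the Dyson equation is due to [HRS], and [Mai] has related Lipschitz bounds. We reprove what we need.
- Viewing an approximate solution as an exact one at a shifted argument comes from [HT].
- The scalar analysis follows Biane's treatment of subordination [Bi].
- The estimate for inverses of band matrices is in the spirit of [DMS].
- Lemma 8 is Stein's expansion under local dependence. Che uses a version of it in his comparison step.
- Recursive moment estimates come from [LS, HKR], the induction on scales from [BKY, BK], and short-time comparison from [BY, HLY].

Apart from the classical GOE limit, the only random matrix result we quote is the Dyson Brownian motion theorem stated in Section 6. It concerns a deterministic matrix plus a GOE matrix, and all the proofs above for correlated matrices use such a theorem. We do not reprove it.

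## 2. The Dyson equation

Let $\mathcal A$ be a unital $C^*$-algebra with a state $\langle\cdot\rangle$. We need only matrices with the normalized trace, and $L^\infty([0,1]^2)$ with the integral. Recall that if $\operatorname{Im}A\ge\delta>0$, then $A$ is invertible and
$$\|A^{-1}\|\le1/\delta,\qquad \operatorname{Im}(-A^{-1})=A^{-1}(\operatorname{Im}A)(A^{-1})^*\ge\delta\|A\|^{-2}.\tag{3}$$

**Lemma 4.** *Let $S:\mathcal A\to\mathcal A$ be linear and positivity preserving, and let $\operatorname{Im}Z\ge\delta>0$. There is a unique $M_S(Z)$ with nonnegative imaginary part that solves $M=-(Z+S[M])^{-1}$. Moreover*
$$\|M_S(Z+R)-M_S(Z)\|\le6\delta^{-2}\|R\|\qquad\text{if }\|R\|\le\delta/2.\tag{4}$$
*The function $z\mapsto\langle M_S(z)\rangle$ is the Stieltjes transform of a probability measure.*

*Proof.* By (3), the map $T_Z(X)=-(Z+S[X])^{-1}$ preserves $\{\operatorname{Im}X\ge0\}$. There it is bounded by $1/\delta$ and has Lipschitz constant at most $\|S\|/\delta^2$.

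Fix $X$. The iterates $\zeta\mapsto T^n_{Z+\zeta}(X)$ are holomorphic and locally uniformly bounded on $\operatorname{Im}\zeta>-\delta$. For large $\operatorname{Im}\zeta$ they converge, by contraction, to a limit independent of $X$. Vitali's theorem holds for Banach-valued functions [HP, §3.14]. So they converge on the whole half-plane to a holomorphic function, again independent of $X$. At $\zeta=0$, this says that all orbits of $T_Z$ have the same limit. That limit is the unique fixed point.

The function $\lambda\mapsto T^n_{Z+\lambda R}(0)-T^n_Z(0)$ vanishes at $0$ and is bounded by $3/\delta$ on $|\lambda|\le\delta/(2\|R\|)$. Schwarz's lemma at $\lambda=1$ gives (4) as $n\to\infty$.

Finally, $\langle M_S(z)\rangle$ is holomorphic, has positive imaginary part, and satisfies $\mathrm iy\langle M_S(\mathrm iy)\rangle\to-1$ as $y\to\infty$. These properties characterize Stieltjes transforms of probability measures. ∎

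Now let $S=S_0+c\langle\cdot\rangle$, with $S_0$ positivity preserving and $0\le c\le1$. Write $M=M_S$ and $M_0=M_{S_0}$. For $v\in\mathbb C^+$, define
$$g(v)=\langle M_0(v)\rangle=\int\frac{\mu_0(dx)}{x-v},\qquad \varphi(v)=v-cg(v),\qquad r(v)=\frac{\operatorname{Im}\varphi(v)}{\operatorname{Im}v}.$$
Put $w(z)=z+c\langle M(z)\rangle$. Uniqueness in Lemma 4 gives
$$M(z)=M_0(w(z)),\qquad \varphi(w(z))=z,\qquad \|M(z)\|\le1/\operatorname{Im}w(z).\tag{5}$$

**Lemma 5.** *For distinct $v,w\in\mathbb C^+$,*
$$2\operatorname{Re}\frac{\varphi(v)-\varphi(w)}{v-w}\ \ge\ r(v)+r(w)+c\,\big|g(v)-\overline{g(w)}\big|^2.\tag{6}$$
*Consequently $\operatorname{Im}w(E+\mathrm i\eta)$ increases with $\eta$. If $c>0$, then $\langle M\rangle$ is uniformly continuous on $\mathbb C^+$.*

*Proof.* Let $a=(x-v)^{-1}$ and $b=(x-w)^{-1}$. The difference quotient equals $1-c\int ab\,d\mu_0$. Also $r(v)=1-c\int|a|^2d\mu_0$, and likewise for $w$. So the left side of (6) equals
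$$r(v)+r(w)+c\int|a-\bar b|^2d\mu_0,$$
and Jensen's inequality gives (6).

Apply (6) at $w(z)$ and $w(z')$, where $r>0$ by (5). We get $\operatorname{Re}\frac{z-z'}{w(z)-w(z')}>0$. For purely imaginary $z-z'$, this is the monotonicity.

With $\Delta=|\langle M(z)\rangle-\langle M(z')\rangle|$, we also get
$$2|z-z'|\ \ge\ c\Delta^2|w(z)-w(z')|\ \ge\ c\Delta^2\big(c\Delta-|z-z'|\big).$$
So either $c\Delta\le2|z-z'|$ or $c^2\Delta^3\le4|z-z'|$. ∎

**Proposition 6 (stability).** *Let $0<\delta\le1/2$ and $z\in\mathbb C^+$. Suppose that*
$$F=-(z+S[F]+R)^{-1},\qquad \operatorname{Im}F\ge0,\qquad \operatorname{Im}(z+c\langle F\rangle)\ge\delta,\qquad \|R\|\le\delta^5/50.$$
*Then $\|F-M(z)\|\le150\,\delta^{-6}\|R\|$.*

*Proof.* Put $v=z+c\langle F\rangle$, $w=w(z)$ and $\epsilon=6\delta^{-2}\|R\|\le\delta^3/8$. By uniqueness, $F=M_0(v+R)$. Hence (4) gives
$$\|F-M_0(v)\|\le\epsilon,\qquad |\varphi(v)-z|=c\,|\langle F-M_0(v)\rangle|\le\epsilon.$$
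In particular $r:=r(v)\ge-\epsilon/\delta\ge-\delta^2/8$. Since $c\le1$,
$$c\,|g(v)-\overline{g(w)}|^2\ge(c\operatorname{Im}g(v))^2=(1-r)^2(\operatorname{Im}v)^2.$$
So the right side of (6) is at least
$$r+(1-r)^2\delta^2\ \ge\ \delta^2+(1-2\delta^2)r\ \ge\ \delta^2/2.$$
As $\varphi(w)=z$, we conclude that $|v-w|\le4\epsilon/\delta^2\le\delta/2$. By (4) again,
$$\|F-M_0(w)\|\le\epsilon+24\epsilon\delta^{-4}\le150\,\delta^{-6}\|R\|.\qquad∎$$

### Entrywise stability

The map $\Xi$ depends linearly on $\Sigma$, and $\Sigma=I$ gives $\Xi=\langle\cdot\rangle$. Take a centred symmetric Gaussian matrix with covariance $\Sigma-cI$. Let $U$ be its upper triangular part and $U'$ its strictly lower triangular part. Then
$$\Xi=\Xi_0+c\langle\cdot\rangle,\qquad \Xi_0[X]=N^{-1}\,\mathbb E\big(UXU^*+U'XU'^*\big).$$
So $\Xi_0$ preserves positivity, and everything above applies to (1).

Let $|X|_*=N^{-1}\sum_i\max_j|X_{ij}|$, so that $|\langle X\rangle|\le|X|_*\le\|X\|_{\max}$. The matrices $\Xi[X]$ and $\Xi_0[X]$ vanish outside the band $|i-k|\le K$. Therefore
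$$\|\Xi[X]\|+\|\Xi_0[X]\|\le\frac CN\sum_{|j-l|\le K}|X_{jl}|\le C|X|_*.\tag{7}$$

**Corollary 7.** *There is $C=C(K)$ with the following property. Let $L\ge\max(1,|z|)$, and let $Q$ be a matrix with*
$$\|Q\|_{\max}\le L,\qquad \operatorname{Im}(z+\Xi[Q])\ge1/L,\qquad \operatorname{Im}(z+c\langle Q\rangle)\ge1/L.$$
*Put $D=I+(z+\Xi[Q])Q$ and $F=-(z+\Xi[Q])^{-1}$. If $CL^{10}|D|_*\le1$, then*
$$\|F-M\|+|\langle Q-M\rangle|\le CL^{11}|D|_*,\qquad \|Q-M\|_{\max}\le CL^{11}\|D\|_{\max}.$$

*Proof.* The band matrix $A=z+\Xi[Q]$ has norm at most $C_1L$. Take $t=C_1^{-2}L^{-3}$ and $B=I+\mathrm itA$. Then
$$B^*B=I-2t\operatorname{Im}A+t^2A^*A\le1-t/L.$$
So $F=\mathrm it\sum_{n\ge0}B^n$. Each row and column of $B^n$ has at most $2nK+1$ nonzero entries. Hence each row and column of $F$ has $\ell^1$ norm at most
$$t\sum_n(2nK+1)(1-t/L)^{n/2}\le CL^5.$$

Since $Q-F=-FD$, it follows that
$$|Q-F|_*\le CL^5|D|_*,\qquad \|Q-F\|_{\max}\le CL^5\|D\|_{\max}.$$
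By (3) and (7), Proposition 6 applies to $F$ with $R=\Xi[Q-F]$ and $\delta=1/(2L)$. It gives $\|F-M\|\le CL^{11}|D|_*$. The remaining bounds follow from the triangle inequality. ∎

## 3. The resolvent almost solves the equation

Let $L=N^\varepsilon$ with $0<\varepsilon<\tau/4$. By (A2) and Markov's inequality,
$$\|H\|_{\max}\le Lq^{-1/2}\quad\text{w.o.p.}\tag{8}$$

We record some facts about the resolvent $G$ of any real symmetric matrix. Put $\Gamma=\|G\|_{\max}$. The derivative in the entry $\beta=(k,l)$ is
$$\partial_\beta G_{xy}=-(G_{xk}G_{ly}+G_{xl}G_{ky})/(1+\delta_{kl}).\tag{9}$$
So $n$-th derivatives of $G_{xy}$ are $O(\Gamma^{n+1})$.

The identity $GG^*=\operatorname{Im}G/\eta$ gives
$$\sum_k|G_{xk}|^2\le\Gamma/\eta.\tag{10}$$
Hence $|\partial_zG_{xy}|=|(G^2)_{xy}|\le\Gamma/\eta$. Along any path in $\mathbb C^+$, Grönwall's inequality gives
$$\Gamma(z')\le\Gamma(z)\exp\int_z^{z'}\frac{|d\zeta|}{\operatorname{Im}\zeta}.\tag{11}$$

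Finally, suppose $\Gamma\le L$, and change $O(1)$ entries by at most $2Lq^{-1/2}$ each. By the resolvent identity, the new value $\Gamma'$ satisfies $\Gamma'\le L+CL^2q^{-1/2}\Gamma'$. For large $N$ this gives
$$\Gamma'\le2L.\tag{12}$$

Let $B_\alpha=\{\beta:|\alpha-\beta|\le2K\}$. Let $\mathcal N_\alpha$ be the convex set of symmetric matrices obtained from $H$ by replacing the entries within distance $3K$ of $\alpha$ by arbitrary numbers in $[-Lq^{-1/2},Lq^{-1/2}]$.

**Lemma 8 (integration by parts).** *Let $f$ be a smooth function of a symmetric matrix. Suppose that $f$ and its first two derivatives are bounded by a fixed power of $N$. Put $Y=\sup_{\mathcal N_\alpha}\max_{\beta,\beta'\in B_\alpha}|\partial_\beta\partial_{\beta'}f|$. Then, up to a negligible error,*
$$\Big|\mathbb E\,h_\alpha f(H)-\sum_\beta\mathbb E[h_\alpha h_\beta]\,\mathbb E\,\partial_\beta f(H)\Big|\le\frac{C\,\mathbb EY}{N\sqrt q}.$$

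*Proof.* Let $H^0$ be $H$ with the entries in $B_\alpha$ set to zero. If $|\alpha-\beta|\le K$, then $(h_\alpha,h_\beta)$ is independent of $H^0$. Otherwise the centred variable $h_\alpha$ is independent of $(h_\beta,H^0)$. Thus we have the exact identity
$$\mathbb E\,h_\alpha\Big(f(H^0)+\sum_{\beta\in B_\alpha}h_\beta\,\partial_\beta f(H^0)\Big)=\sum_\beta\mathbb E[h_\alpha h_\beta]\,\mathbb E\,\partial_\beta f(H^0).$$

Let $\ell=\sum_{\beta\in B_\alpha}|h_\beta|$. On the event (8), the segment from $H^0$ to $H$ lies in $\mathcal N_\alpha$. There the bracket differs from $f(H)$ by at most $\ell^2Y$, and $|\partial_\beta f(H^0)-\partial_\beta f(H)|\le\ell Y$ for $\beta\in B_\alpha$. The complementary event contributes negligibly, by Cauchy–Schwarz.

The total error is therefore at most $C\,\mathbb E[(\ell^3+\ell/N)Y]$. The variable $Y$ depends only on entries at distance greater than $3K$ from $\alpha$, so it is independent of $\ell$. By (A2), $\mathbb E(\ell^3+\ell/N)\le CN^{-1}q^{-1/2}$. ∎

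**Proposition 9.** *Let $|z|\le C$ and $\eta\ge1/N$, and suppose that $\Gamma(z)\le L$ w.o.p. Then $D=I+(z+\Xi[G])G$ satisfies $\|D\|_{\max}\le L^6\Phi$ w.o.p.*

*Proof.* Fix $i,j$ and an integer $p\ge2$. Put
$$d=D_{ij},\qquad P=d^{\,p-1}\bar d^{\,p},\qquad \Theta=L^5\Phi,\qquad \Lambda=|d|+\Theta.$$
We regard $d$ as a quadratic polynomial in the entries of $G$. The absolute values of its coefficients sum to $O(1)$.

Since $I+zG=HG$, we have $d=\sum_kh_{ik}G_{kj}+(\Xi[G]G)_{ij}$. Let $\alpha_k$ be the label of $h_{ik}$. Apply Lemma 8 at $\alpha_k$ to $f=G_{kj}P$, and call the supremum $Y_k$. Define $\mathcal S[G]_{in}=\sum_{k,l}\mathbb E[h_{ik}h_{nl}]G_{kl}$. By (9), up to a negligible error,
$$\mathbb E|d|^{2p}=\mathbb E\Big[\big((\Xi-\mathcal S)[G]\,G\big)_{ij}P\Big]+\sum_{k,\beta}\mathbb E[h_{ik}h_\beta]\,\mathbb E\big[G_{kj}\,\partial_\beta P\big]+O\Big(\frac1{N\sqrt q}\sum_k\mathbb EY_k\Big).\tag{13}$$
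We show that each of the three terms is $O(\Theta\,\mathbb E\Lambda^{2p-1})$. All integrands are bounded by a power of $N$, so we may work on the event where $\Gamma\le L$ and (8) holds.

*An averaged bound.* Put
$$v_k=\Theta+|G_{kj}|+\max_{\beta\in B_{\alpha_k}}|\partial_\beta d|.$$
Every $\beta\in B_{\alpha_k}$ has an index within $2K$ of $k$. So for fixed $x,y$, (9) and (10) give
$$\frac1N\sum_k\max_{\beta\in B_{\alpha_k}}|\partial_\beta G_{xy}|^2\le CL^3\Phi^2.$$
By the product rule and Minkowski's inequality, the same average with $d$ in place of $G_{xy}$ is at most $CL^5\Phi^2$. Using (10) for $G_{kj}$ as well, we obtain
$$\frac1N\sum_kv_k^2\le C\Theta^2.\tag{14}$$

*First term.* By (A3), $\mathbb E[h_{ik}h_{nl}]-\xi_{iknl}/N$ is $O(N^{-3/2})$ when $(i,k)$ and $(n,l)$ lie on the same side of the diagonal. It then vanishes unless $|i-n|,|k-l|\le K$. When they lie on opposite sides, it is $O(1/N)$ and vanishes unless $|i-l|,|k-n|\le K$. Hence
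$$|(\Xi-\mathcal S)[G]_{in}|\le CL\big(N^{-1/2}\mathbf 1_{|i-n|\le K}+N^{-1}\big).$$
By (10), the first integrand is at most $CL^2\Phi|P|\le C\Theta\Lambda^{2p-1}$.

*Second term.* By (14), its integrand is at most $CN^{-1}\sum_kv_k^2\Lambda^{2p-2}\le C\Theta\Lambda^{2p-1}$.

*Third term.* On $\mathcal N_{\alpha_k}$, (12) shows that $n$-th derivatives of $G_{kj}$ are $O(L^{n+1})$ and those of $d$ are $O(L^{n+2})$. So on this set $G_{kj}$, $d$ and $\partial_\beta d$ differ from their values at $H$ by $O(L^5q^{-1/2})=O(\Theta)$. Throughout $\mathcal N_{\alpha_k}$ we therefore have
$$|d|\le C\Lambda,\qquad |G_{kj}|+|\partial_\beta d|\le Cv_k\quad(\beta\in B_{\alpha_k}),$$
where $\Lambda$ and $v_k$ are evaluated at $H$. Differentiating $G_{kj}P$ twice gives
$$Y_k\le C\big(L^3\Lambda^{2p-1}+L^4v_k\Lambda^{2p-2}+Lv_k^2\Lambda^{2p-3}\big).$$
By (14), $N^{-1}\sum_kY_k\le CL^4\Lambda^{2p-1}$. Also $L^4q^{-1/2}\le\Theta$.

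We have proved
$$\mathbb E|d|^{2p}\le C_p\,\Theta\,\mathbb E(|d|+\Theta)^{2p-1}.$$
The negligible errors are absorbed because $\Theta\ge N^{-1/2}$. Hölder's inequality now gives $(\mathbb E|d|^{2p})^{1/2p}\le C_p'\Theta$. Since $p$ is arbitrary, $|d|\le L\Theta$ w.o.p. A union bound over $i,j$ finishes the proof. ∎

## 4. Proof of Theorem 1

Existence and uniqueness follow from Lemma 4. Take $\varepsilon=\min(\sigma,\nu,\tau)/36$ and $L=N^\varepsilon$. Let $z\in\mathcal D_\kappa(\langle M\rangle)$ with $\eta\ge N^{-1+\nu}$. Then $\Phi\le2L^{-18}$, and $\|M\|\le1/\kappa$ by (5).

Suppose that, w.o.p.,
$$\Gamma(z)\le L,\qquad \operatorname{Im}(z+c\langle G\rangle)\ge1/L.\tag{15}$$
Since $\operatorname{Im}G\ge0$, we have $\operatorname{Im}(z+\Xi[G])\ge\operatorname{Im}(z+c\langle G\rangle)$. So Proposition 9 and Corollary 7 give, w.o.p.,
$$\|G-M\|_{\max}\le CL^{17}\Phi=o(1).\tag{16}$$
Thus (15) improves to
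$$\Gamma(z)\le2/\kappa,\qquad \operatorname{Im}(z+c\langle G\rangle)\ge\kappa/2.\tag{17}$$

For $\eta\ge1$, (15) is trivial. For $\eta<1$, let $z'=E+\mathrm i\min(1,\sqrt L\,\eta)$. By Lemma 5, $z'$ also lies in the domain. Passing from $z'$ to $z$ increases $\Gamma$ by a factor of at most $\sqrt L$, by (11). It decreases $\operatorname{Im}(z+c\langle G\rangle)$ by a factor of at most $\sqrt L$, because
$$\eta^{-1}\operatorname{Im}(z+c\langle G\rangle)=1+\frac cN\sum_i|\lambda_i-z|^{-2}$$
is nonincreasing in $\eta$. So for large $N$, (17) at $z'$ implies (15) at $z$.

After at most $\lceil2/\varepsilon\rceil$ steps, (16) holds w.o.p. at each point of the domain, with uniform constants. Take a union bound over an $N^{-4}$-net. On that scale $G$ and $M$ have Lipschitz constants at most $6N^2$, by (4), so the estimate extends to the whole domain. ∎

## 5. Proof of Theorem 2

**(a)** Let $\theta<\theta'$ be interior points of partition intervals. Restrict $\Sigma-cI\ge0$ to a box of any fixed size around $(N\theta,N\theta')$, and let $N\to\infty$. This shows that $(k,l)\mapsto\psi(\theta,\theta',k,l)-c\delta_{k0}\delta_{l0}$ is a positive semidefinite function on $\mathbb Z^2$. Its Fourier series is therefore nonnegative.

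By symmetry and piecewise continuity, $\hat\psi\ge c$ everywhere. So $\Psi-c\iint$ preserves positivity, and Lemmas 4 and 5 apply to (2). If $c>0$, then $\mathfrak m$ extends uniformly continuously to $\mathbb C^+\cup\mathbb R$, and $\rho=\pi^{-1}\operatorname{Im}\mathfrak m$ on $\mathbb R$.

**(b)** We apply Corollary 7 to $Q=\hat M$. Use (2) to define $u$ at every point. On $\mathcal D_\kappa(\mathfrak m)$ we have $\operatorname{Im}(z+\Psi u)\ge\kappa$. So (2) shows that $|u|\le1/\kappa$ and that $u$ is Lipschitz in $\theta$ on each interval, uniformly in $s$ and $z$. The same bounds hold for $m(\theta,k)$, uniformly in $k$. In particular $\langle\hat M\rangle=\mathfrak m+O(1/N)$.

Taking Fourier coefficients in (2) gives
$$\delta_{n0}+zm(\theta,n)+\sum_{|k|\le K}a(\theta,k)\,m(\theta,n-k)=0,\qquad a(\theta,k)=\sum_l\int\psi(\theta,\theta',k,l)\,m(\theta',l)\,d\theta'.$$
Call $i$ *regular* if $i/N$ is more than $K/N$ from all endpoints. All but $O(1)$ indices are regular. For regular $i$ and $|k|\le K$, (A4) and a Riemann sum give
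$$\Xi[\hat M]_{i,i+k}=a(i/N,k)+O(1/N).$$
Here the $O(1)$ summation indices $j$ that are irregular or within $2K$ of $i$ contribute $O(1/N)$. So the entries of $D=I+(z+\Xi[\hat M])\hat M$ are $O(1/N)$ in regular rows and $O(1)$ in the others. Thus $|D|_*\le C/N$.

To check positivity, consider the Gram matrix
$$P_{jl}=\int_0^1\sqrt{\operatorname{Im}u(j/N,s)\,\operatorname{Im}u(l/N,s)}\ e((j-l)s)\,ds,\qquad P\ge0.$$
For regular $j$ and $|j-l|\le K$, both $P_{jl}$ and $(\operatorname{Im}\hat M)_{jl}$ equal
$$\int_0^1\operatorname{Im}u(j/N,s)\,e((j-l)s)\,ds+O(1/N).$$
All entries of both matrices are bounded. So (7) gives $\operatorname{Im}\Xi_0[\hat M]\ge\Xi_0[P]-C/N\ge-C/N$. Hence $\operatorname{Im}(z+\Xi[\hat M])$ and $\operatorname{Im}(z+c\langle\hat M\rangle)$ are both at least $\kappa-C/N$.

Corollary 7, with $L$ a large constant, now gives the first claim. In particular $\mathcal D_\kappa(\mathfrak m)\subset\mathcal D_{\kappa/2}(\langle M\rangle)$ for large $N$. Theorem 1 gives the second claim.

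**(c)** Only the claim about $\rho$ needs proof. By the monotonicity in Lemma 5, $\eta+c\operatorname{Im}\mathfrak m(E+\mathrm i\eta)\ge c\pi\rho(E)$.

**(d)** By (b) on a compact disc in $\mathbb C^+$ and the Stieltjes continuity theorem, the empirical distribution function is w.o.p. uniformly within $o(1)$ of that of $\rho$. Since $\rho$ is uniformly continuous, $\rho(\gamma_k)\ge\omega$ then forces $\lambda_k=\gamma_k+o(1)$. So $\lambda_k$ lies in the bounded set $\{\rho\ge\omega/2\}$. With $\eta=N^{-1+\sigma/2}$, parts (b) and (c) give
$$|\mathbf v_k(i)|^2\le\eta\operatorname{Im}G_{ii}(\lambda_k+\mathrm i\eta)\le C\eta.\qquad∎$$

## 6. Proof of Theorem 3

For a symmetric matrix $V$, let $m_V(z)=\langle(V-z)^{-1}\rangle$. Let $m_{V,t}(z)$ be the unique solution $\zeta\in\mathbb C^+$ of $\zeta=m_V(z+t\zeta)$. It is the Stieltjes transform of a density $\rho_{V,t}$. We quote the following special case of published results.

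**Theorem (Dyson Brownian motion).** *Let $0<a\le1/4$ and $t=N^{-1+a}$. Let $E_N$ be bounded, and let $V=V_N$ be deterministic and real symmetric with $\|V\|\le N^2$. Suppose that*
$$C^{-1}\le\operatorname{Im}m_V(x+\mathrm i\eta)\le C\qquad\text{for }|x-E_N|\le N^{-1/8},\quad N^{-1+a/2}\le\eta\le10.$$
*Then $R_{V+\sqrt tW}(O;E_N,b,\rho_{V,t}(E_N))\to R_{\rm GOE}(O)$ for all $O\in C_c^\infty(\mathbb R^k)$, in each of the following cases:*

- *$b=N^{-1+a/8}$ (Landon–Yau [LY, Theorem 2.4]);*
- *$b=0$ (Landon–Sosoe–Yau [LSY, Theorem 2.2]).*

The first case is the input that Che uses, and it suffices for his theorem. The second is needed only for $b_N=0$, an extension already noted in [LSY].

Fix $0<a\le\tau/4$, either value of $b$, and any sequence $E_N\to E$. We first prove
$$R_H(O;E_N,b,\rho(E))\to R_{\rm GOE}(O).\tag{18}$$
Both sides are positive measures applied to $O$. So it suffices to treat $O=f_1\otimes\dots\otimes f_k$ with $f_j\in C_c^\infty(\mathbb R)$.

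Let $J$ be a compact interval around $E$ on which $\rho>0$. Let $H^g$ be an independent centred Gaussian matrix with the covariance of $H$. Put
$$H_s=\sqrt{1-s}\,H+\sqrt s\,H^g,\qquad 0\le s\le s_*:=4t/c.$$
These matrices satisfy (A1)–(A4), uniformly in $s$.

**Step 1: $H$ and $H_{s_*}$ have the same local statistics.** By inclusion–exclusion, the sum over distinct indices in $R_A$ is a fixed linear combination of products
$$\mathcal F(A)=\prod_{j=1}^n\operatorname{tr}g_j\big(N(A-x)\big),\qquad g_j\in C_c^\infty(\mathbb R),\quad n\le k.$$
Each $g_j$ has a compactly supported extension $\tilde g_j$ to $\mathbb C$ with $|\bar\partial\tilde g_j(\zeta)|\le C|\operatorname{Im}\zeta|^4$. The Helffer–Sjöstrand formula reads
$$\operatorname{tr}g_j\big(N(A-x)\big)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde g_j(\zeta)\,\big\langle(A-x-\zeta/N)^{-1}\big\rangle\,d^2\zeta.$$
Apply (11) along a horizontal and then a vertical segment, and use conjugation for $\operatorname{Im}\zeta<0$. For bounded $\zeta$ this gives
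$$\Gamma_A(x+\zeta/N)\le C\,\Gamma_A(x+\mathrm i/N)/|\operatorname{Im}\zeta|.$$
By (9), $\mathcal F$ and its derivatives of order at most three are therefore bounded by $C(1+\Gamma_A(x+\mathrm i/N))^{4k}$. This is always $O(N^{4k})$.

Let $L=N^\varepsilon$ with $\varepsilon=\tau/(32k)$, and let $x\in J$. Theorem 2 at $\eta=N^{-1+\varepsilon/2}$ and (11) give $\Gamma_{H_s}(x+\mathrm i/N)\le L$ w.o.p. Now
$$\frac d{ds}\mathbb E\mathcal F(H_s)=\frac12\sum_\alpha\mathbb E\Big[\Big(\frac{h_\alpha^g}{\sqrt s}-\frac{h_\alpha}{\sqrt{1-s}}\Big)(\partial_\alpha\mathcal F)(H_s)\Big].$$
Apply Gaussian integration by parts to $h_\alpha^g$. Apply Lemma 8 to $h_\alpha$, conditionally on $H^g$. The covariance terms cancel. By (8) and (12), the supremum in Lemma 8 satisfies $\mathbb EY\le CL^{4k}$. Hence, uniformly in $x\in J$,
$$|\mathbb E\mathcal F(H_{s_*})-\mathbb E\mathcal F(H)|\le Cs_*Nq^{-1/2}L^{4k}\le CN^{-\tau/8}.$$

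**Step 2: $H_{s_*}$ has GOE statistics.** The covariance $\Sigma_W$ of $\sqrt NW$ is diagonal and at most $2I$. So $H^g$ has the law of $H'+\sqrt{c/4}\,W$, where $\sqrt NH'$ is an independent Gaussian matrix with covariance $\Sigma-\frac c4\Sigma_W\ge0$. Therefore
$$H_{s_*}\overset{d}=V+\sqrt t\,W,\qquad V=\sqrt{1-s_*}\,H+\sqrt{s_*}\,H'.$$
The covariance of $\sqrt NV$ is $\Sigma-t\Sigma_W$, and $2t\le N^{-1/2}$ for large $N$. So $V$ satisfies (A1)–(A4) with the same $\Sigma$.

By Theorem 2 and (8), w.o.p. $\|V\|\le N^2$ and
$$|m_V(z)-\mathfrak m(z)|\le N^{-a/8}\qquad\text{for }\operatorname{Re}z\in J,\quad N^{-1+a/2}\le\eta\le10.\tag{19}$$
Fix any deterministic sequence $V$ with these properties. The function $\operatorname{Im}\mathfrak m$ is continuous and positive on $J+\mathrm i[0,10]$, so the quoted theorem applies.

To identify the scale, let $\Delta\subset\mathbb C^+$ be any closed disc centred at $\mathfrak m(E)$. For large $N$ and $0<\eta\le t$, (19) and the continuity of $\mathfrak m$ show that $\zeta\mapsto m_V(E_N+\mathrm i\eta+t\zeta)$ maps $\Delta$ into itself. By Brouwer's theorem, $m_{V,t}(E_N+\mathrm i\eta)\in\Delta$. Letting $\eta\downarrow0$ and shrinking $\Delta$, we get $\rho_{V,t}(E_N)\to\rho(E)$.

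Vague convergence of positive measures is preserved by dilations tending to the identity. Hence
$$R_{V+\sqrt tW}(O;E_N,b,\rho(E))\to R_{\rm GOE}(O).$$
Since the sequence $V$ was arbitrary, this convergence is uniform over the good event. Off that event the statistic is $O(N^k)$, so its contribution is negligible. Averaging over $V$ and using Step 1 proves (18).

**Conclusion.** The case $b=0$ of (18) is the fixed-energy statement. For $N^{-1+\gamma}\le b_N\to0$, choose $a\le\min(\gamma,\tau/4)$ and $b=N^{-1+a/8}=o(b_N)$. We may assume $O\ge0$. Tile $[E-b_N,E+b_N]$ by intervals of length $2b$. Since (18) holds for every sequence $E_N\to E$, it holds uniformly over the tiles. The one incomplete tile contributes $O(b/b_N)$ by positivity. Averaging over the tiles proves the theorem. ∎
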